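\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\Lf}{\mathsf L}
\newcommand{\Rt}{\mathsf R}
\let\phi=\varphi
\let\rho=\varrho

\begin{document}
\title[The leading constant for type-graphs]
{The leading constant in the chromatic number of finite type-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{shift graphs, type-graphs, Specker graphs, chromatic number}
\subjclass[2020]{Primary 05C15, Secondary 05C55}

\begin{abstract}
Avart, Kay, Reiher, and R\"odl proved that for an irreducible type $\tau$ with
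$b\ge3$ blocks the ratio $\chi(G(n,\tau))/\log_{(b-2)}(n)$ lies asymptotically
between $1$ and $2^{(b-2)^2}$. We show that the best possible constant in the
upper bound is exponential in $b$: it is at least $3^{(b-4)/3}$ and at most four
times the $b$-th Fibonacci number. We also find the exact constant for an
infinite family of types, on which it takes every power of two as a value.
\end{abstract}

\maketitle

\section{Motivation}\label{sec:intro}

The chromatic number of a finite type-graph is known to grow like an iterated
logarithm. This article is about the constant in front of that logarithm. We
begin by recalling the terminology of~\cite{AKRR}.

The {\it order type} $\tau(X,Y)$ of two finite sets of numbers is obtained by
reading $X\cup Y$ in increasing order and writing $1$, $2$, or $3$ for each
element of $X\setminus Y$, $Y\setminus X$, or $X\cap Y$, respectively. If
$|X|=|Y|=k$, this string is a {\it type} of {\it width} $k$. It is {\it trivial}
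if $X=Y$, {\it primary} if it starts with a one, and {\it irreducible} if it is
nonempty and not a concatenation of two nonempty types.

\begin{dfn}
Let $\tau$ be a nontrivial type of width $k$, and write $X\to Y$ for
$\tau(X,Y)=\tau$. The {\it type-graph} $G(n,\tau)$ has the $k$-subsets of
$[n]=\{1,\dots,n\}$ as vertices and the pairs $\{X,Y\}$ with $X\to Y$ as edges.
\end{dfn}

Exchanging ones and twos does not change this graph, so nontrivial irreducible
types will always be taken to be primary. Logarithms have base $2$ unless another
base is shown, and $\log_{(j)}$ is the $j$-fold iterated logarithm. In asymptotic
statements the type is fixed and $n$ tends to infinity.

The classical examples are the shift graphs, with type $13\dots32$. Erd\H os and
Hajnal~\cite{EH} showed that in width $k$ their chromatic number is
$(1+o(1))\log_{(k-1)}(n)$; exact descriptions by iterated lattices of down-sets
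can be found in~\cite{MSW,BDHLW}. For general types the order of magnitude was
conjectured by Avart, \L uczak, and R\"odl~\cite{ALR} and established
in~\cite{AKRR}. To state the result, let $\one(C)$ count the ones and threes of a
string $C$, and let $\two(C)$ count its twos and threes.

\begin{dfn}
A {\it cutting} of a primary irreducible type $\tau$ is a factorisation
$\tau=C_1\cdots C_d$ into nonempty strings with $\two(C_1)=0$ and
$\two(C_{i+1})=\one(C_i)$ for $i\in[d-1]$. A cutting with the least possible
number of factors is {\it shortest}, and $p(\tau)$ denotes the number of shortest
cuttings.
\end{dfn}

If one makes $C_1,C_2,\dots$ successively as long as possible, one obtains the
{\it blocks} of $\tau$. They form a shortest cutting, as we shall see, but there
may be many others. Partitions corresponding to cuttings also occur in the
definition of orderly pairs by Halevi, Kaplan, and Shelah~\cite{HKS}.

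\begin{thm}[Avart, Kay, Reiher, and R\"odl]\label{thm:old}
Every irreducible type $\tau$ with $b\ge3$ blocks satisfies
\[
(1+o(1))\log_{(b-2)}(n)\le\chi(G(n,\tau))\le
\bigl(2^{(b-2)^2}+o(1)\bigr)\log_{(b-2)}(n)\,.
\]
\end{thm}

We know of no later improvement of either bound. Our first result lowers the
upper one. Here $F_1=F_2=1$, $F_3=2,\dots$ are the Fibonacci numbers.

\begin{thm}\label{thm:upper}
Every irreducible type $\tau$ with $b\ge3$ blocks satisfies
\[
\chi(G(n,\tau))\le\bigl(4\min(p(\tau),F_b)+o(1)\bigr)\log_{(b-2)}(n)\,.
\]
If $b=3$, then moreover $\chi(G(n,\tau))\le5\lceil\log_6(n)\rceil$.
\end{thm}

Since $5/\log(6)<1.935$, this improves Theorem~\ref{thm:old} for every $b\ge3$.
For $b=4,5,6$ the constants $16$, $512$, $65536$ become $12$, $20$, $32$.

The shift graphs might suggest that the true constant is always $1$. This is not
the case. For positive integers $q_1,\dots,q_t$ consider the {\it chain type}
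\[
\kappa(q_1,\dots,q_t)=1\,(12)^{2q_1-2}\,3\,(12)^{2q_2-2}\,3\cdots
3\,(12)^{2q_t-2}\,2\,,
\]
where exponents indicate repetition. It is irreducible and has
$1+q_1+\dots+q_t$ blocks and $q_1\cdots q_t$ shortest cuttings.

\begin{thm}\label{thm:chain}
Let $\tau=\kappa(q_1,\dots,q_t)$, where $t\ge3$ and $q_1=q_t=1$, and let $b$ be
its number of blocks. Then
\[
\chi(G(n,\tau))\ge(q_1\cdots q_t+o(1))\log_{(b-2)}(n)\,.
\]
If $q_1,\dots,q_t\le2$, then equality holds.
\end{thm}

So on these types Theorem~\ref{thm:upper} is sharp up to the factor $4$, and for
every $j\ge1$ we have
\[
\chi\bigl(G(n,13\,(12123)^j\,2)\bigr)=(2^j+o(1))\log_{(2j+1)}(n)\,.
\]
Taking as many of $q_2,\dots,q_{t-1}$ as possible equal to $3$, we arrive at the
following.

\begin{cor}
For $b\ge4$ let $c_b$ be the least constant such that
$\chi(G(n,\tau))\le(c_b+o(1))\log_{(b-2)}(n)$ holds for every irreducible type
with $b$ blocks. Then
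\[
3^{(b-4)/3}\le c_b\le4F_b\,,\qquad\text{and hence}\qquad c_b=2^{\Theta(b)}\,.
\]
\end{cor}

The bases of these two exponential bounds are $1.442\ldots$ and $1.618\ldots$,
and we have not been able to close the gap between them.

Section~\ref{sec:cut} collects the properties of cuttings that we need. The lower
bound is proved in Section~\ref{sec:lower} and the upper bounds in
Section~\ref{sec:upper}. Section~\ref{sec:other} treats Specker graphs and
reducible types.

\section{Cuttings}\label{sec:cut}

Fix a primary irreducible type $\tau$ of width $k$ with $b\ge3$ blocks. The
elements of vertices $X$ and $Y$ are always called $x_1<\dots<x_k$ and
$y_1<\dots<y_k$, and all intervals consist of integers. By
\cite[Lemma~2.2]{AKRR}, $X\to Y$ implies
\begin{equation}\label{eq:irr}
x_i<y_i\ \text{ for } i\in[k]\qquad\text{and}\qquad
x_{i+1}\le y_i\ \text{ for } i\in[k-1]\,.
\end{equation}
Conversely these inequalities make $\tau(X,Y)$ primary and irreducible, since a
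first factor of width $i<k$ would give $y_i<x_{i+1}$.

Write $u\lhd v$ if some nonempty proper initial segment $A$ of $\tau$ has
$\two(A)=u$ and $\one(A)=v$. In this case $u<v$ by~\eqref{eq:irr}, and we call $v$
a {\it successor} of $u$ and $u$ a {\it predecessor} of $v$. As initial segments
are nested, the following is immediate.

\begin{fact}\label{fact:succ}
Let $X\to Y$.
\begin{enumerate}
\item[(a)] If $u\lhd v$, $u'\lhd v'$, and $u<u'$, then $v\le v'$.
\item[(b)] The successors of $u\in[0,k-1]$ form an interval with maximum
$|\{i:x_i<y_{u+1}\}|$.
\item[(c)] The predecessors of $v\in[k]$ form an interval with minimum
$|\{i:y_i\le x_v\}|$.
\end{enumerate}
\end{fact}

By setting $s_i=\one(C_1\cdots C_i)$ we identify the cuttings having $h+2$ factors
with the sequences
\[
0=s_0\lhd s_1\lhd\dots\lhd s_{h+1}=k\,.
\]
We call $h$ the {\it order} of such a cutting $s$. For $i\in[0,h]$ its $i$-th
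{\it cell} is $[s_i+1,s_{i+1}]$, and we put $I_i(X)=[x_{s_i+1},x_{s_{i+1}}]$.

A set $J$ with $\{0,k\}\subseteq J\subseteq[0,k]$ is {\it closed} if all its
elements except $k$ have a successor in $J$ and all except $0$ have a predecessor
in $J$. Let $h(J)$ be the least order of a cutting contained in $J$. The
{\it forward cutting} of $J$ starts at $0$ and always moves to the largest
successor in $J$. By Fact~\ref{fact:succ}(a) it never falls behind another cutting
in $J$, so its order is $h(J)$. The same holds for the {\it backward cutting},
which starts at $k$ and always moves to the least predecessor in $J$. The forward
cutting of $[0,k]$ consists of the blocks. Thus shortest cuttings have order $b-2$.

A cutting is {\it tight} if $s_{i-1}\lhd s_{i+1}$ holds for no $i\in[h]$. Forward
and backward cuttings are tight, as they could otherwise be shortened.

\begin{lemma}\label{lem:overlap}
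If $s$ is tight and $X\to Y$, then $O_i=I_i(X)\cap I_{i-1}(Y)$ is nonempty for
every $i\in[h]$.
\end{lemma}

\begin{proof}
We have $x_{s_i+1}\le y_{s_i}$ by~\eqref{eq:irr}. Moreover $s_{i+1}$ exceeds all
successors of $s_{i-1}$, whence $y_{s_{i-1}+1}\le x_{s_{i+1}}$ by
Fact~\ref{fact:succ}(b).
\end{proof}

The next lemma is the source of the Fibonacci numbers. It keeps the same
coordinates as the proof of \cite[Theorem~4.2]{AKRR}, but remembers their full
order type.

\begin{lemma}\label{lem:fib}
There is an irreducible type $\tau^*$ with $b$ blocks and $p(\tau^*)\le F_b$ such
that $G(n,\tau)$ maps homomorphically to $G(n,\tau^*)$ for every $n\ge k$.
\end{lemma}

\begin{proof}
Let $h=b-2$ and let $g$ be the forward cutting of $[0,k]$. If $X\to Y$, then
Fact~\ref{fact:succ}(b) and~\eqref{eq:irr} give
\begin{equation}\label{eq:greedy}
x_{g_i}<y_{g_{i-1}+1}\le x_{g_i+1}\le y_{g_i}\qquad\text{for } i\in[h]\,.
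\end{equation}
Retaining only the elements with indices in $S=\{1\}\cup\{g_i,g_i+1:i\in[h]\}$
defines a type $\tau^*$ and the required homomorphism. By~\eqref{eq:greedy} this
type satisfies~\eqref{eq:irr}, and its blocks correspond to the cutting
$g_i^*=|S\cap[g_i]|$. So it is irreducible and has $b$ blocks.

Let $s$ be a shortest cutting of $\tau^*$. For $i\in[h]$ we have
$g^*_{i-1}<s_i\le g_i^*$, because $s_i\le g^*_{i-1}$ would lead to
$s_{h+1}\le g_h^*<|S|$. Since $g_i^*-g_{i-1}^*\le2$, the numbers $g_i^*-s_i$ form
a binary string of length $h$. By Fact~\ref{fact:succ}(a), for each $i<h$ one of
the patterns $01$ and $10$ never occurs in positions $i,i+1$.

Count the strings of length $i$ obeying these restrictions according to their
last digit. When $i$ increases by one, the pair $(A,B)$ of counts is replaced by
at most $(A+B,B)$ or $(A,A+B)$. Starting from $(1,1)$ we get
$\max(A,B)\le F_{i+1}$ and $A+B\le F_{i+2}$ by induction. Hence
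$p(\tau^*)\le F_{h+2}$.
\end{proof}

For $\tau=\kappa(q_1,\dots,q_t)$ we divide $[k]$ into consecutive {\it runs} of
sizes $2q_1-1,\dots,2q_t-1$ and call the maxima of the first $t-1$ runs
{\it links}. Inspection of the initial segments shows that $u\lhd v$ if and only
if either $v=u+1$, or $v=u+2$ and $u+1$ is not a link. This gives the following
description, and with it the counts stated in Section~\ref{sec:intro}.

\begin{fact}\label{fact:chain}
The cells of a cutting of $\kappa(q_1,\dots,q_t)$ are singletons and pairs, each
contained in a run, and every such division of $[k]$ into intervals occurs. The
shortest cuttings are those dividing the $j$-th run into one singleton and
$q_j-1$ pairs for every $j$.
\end{fact}

Two standard tools will be used for both bounds. First, for a digraph $D$ let
$D_r$ be the digraph of directed walks with $r$ vertices, with arcs from
$(v_1,\dots,v_r)$ to $(v_2,\dots,v_{r+1})$ for all walks $(v_1,\dots,v_{r+1})$.
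Assigning to a walk the set of colours of its one-step extensions shows, as
in~\cite{HE}, that
\begin{equation}\label{eq:arc}
\chi(D_r)\le2^{\chi(D_{r+1})}\,.
\end{equation}
Second, for integers $u,v\ge0$ let $\delta(u,v)$ be the highest position in which
their binary expansions differ. The lowest position has number $1$, and
$\delta(u,u)=0$. This is the function from the Erd\H os--Hajnal stepping-up lemma,
on which the colourings in~\cite{AKRR} are based as well. For $u<v<w$ we have
\begin{equation}\label{eq:delta}
\delta(u,v)\ne\delta(v,w)\qquad\text{and}\qquad
\delta(u,w)=\max(\delta(u,v),\delta(v,w))\,.
\end{equation}

\section{The lower bound -- separating palettes}\label{sec:lower}

In \cite[Proposition~3.1]{AKRR} the blocks are used to find a shift graph in
$G(n,\tau)$. We shall find one for each shortest cutting, and show that on a large
part of the ground set no two of them have a colour in common.

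It is convenient to work in the {\it grid} $[N]^2$. Its element $(c,\eta)$ is the
{\it site} of height $\eta$ in column $c$. A {\it tuple} is a sequence of sites
with strictly increasing columns. For sites $u$ and $v$, the value $\delta(u,v)$
is that of their column numbers.

\subsection{Embedding many shift graphs}\label{subsec:embed}
Let $\tau$ be as in Theorem~\ref{thm:chain}, let $k$ be its width, and put
$h=b-2\ge2$ and $W=2kN$. For a shortest cutting $s$ and a tuple
$z=(z_0,\dots,z_h)$ we define a vertex $X_s(z)$ as follows. If the $i$-th cell
lies in the $j$-th run and $z_i=(c,\eta)$, then the elements indexed by this cell
are obtained by adding certain {\it offsets} to
\[
(k+4)Wc+k\eta+W\cdot|\{j'<j:q_{j'}\ge2\}|\,.
\]
To specify the offsets, write $q=q_j$ and denote the elements indexed by the run
by $a_1<m_1<a_2<\dots<m_{q-1}<a_q$. Number the cells of the run locally from $1$
to $q$, and let the singleton have local number $e$.
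\begin{itemize}
\item For $i<e$, cell $i$ is the {\it early pair} $(a_i,m_i)$, with offsets
$(i-1,W+i)$.
\item For $i>e$, cell $i$ is the {\it late pair} $(m_{i-1},a_i)$, with offsets
$(i-q-1,W+i-q)$.
\item The singleton $a_e$ has offset $0$ if $e=1$, offset $W$ if $e=q>1$, and
offset $W/2$ otherwise.
\end{itemize}
Elements arising from different columns are ordered like these columns. All of
them lie in $[n]$ for a suitable $N=\Theta(\sqrt n)$.

Now let $s$ and $s'$ be shortest cuttings, and return to the numbering of the
cells by $0,\dots,h$. An interval $(\beta,\alpha]$ is {\it critical} for $(s,s')$
if in some run the singleton of $s'$ is cell $\beta$, while that of $s$ is cell
$\alpha>\beta$. Since $q_1=q_t=1$, we then have $1\le\beta<\alpha\le h-1$. With
respect to $(s,s')$, a tuple $(z_0',\dots,z_h')$ {\it follows} a tuple
$(z_1,\dots,z_h)$ if
\begin{enumerate}
\item[(i)] $z'_{i-1}=z_i$ for every $i\in[h]$ outside the critical intervals, and
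\item[(ii)] for every critical interval $(\beta,\alpha]$, the site $z_i'$ is
strictly above $z_i$ in the same column for $\beta<i<\alpha$, and $z'_{\alpha-1}$
is in an earlier column than $z_\alpha$.
\end{enumerate}

\begin{lemma}\label{lem:embed}
If $z=(z_0,\dots,z_h)$ is a tuple and $z'$ follows $(z_1,\dots,z_h)$, then
$X_s(z)\to X_{s'}(z')$.
\end{lemma}

\begin{proof}
We use primes for the data of $X_{s'}(z')$. We must show that the element $a_q'$
of each run but the last equals the element $a_1$ of the next run, and that in
each run
\begin{equation}\label{eq:run}
a_1<m_1<a_1'<a_2<m_1'<m_2<a_2'<\dots<a_q<m'_{q-1}<a_q'\,.
\end{equation}
The first cell of a run is never in a critical interval. So the equalities follow
from~(i), as $a_1$ always has offset $0$ and $a'_q$ has offset $W$ whenever $q>1$.

For~\eqref{eq:run} we use local numbers and list the columns involved from left to
right. The first contains cell $1$ of $s$ and the last contains cell $q$ of $s'$.
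For $i\in[q-1]$ with $i<e'$ or $i\ge e$, cell $i+1$ of $s$ and cell $i$ of $s'$
share a site. The possibilities are these:
\[
\begin{array}{ll|l|l}
s&s'&\text{elements}&\text{offsets}\\ \hline
\text{early}&\text{early}&a_i',\,a_{i+1},\,m_i',\,m_{i+1}&i-1,\ i,\ W+i,\ W+i+1\\
\text{single}&\text{early}&a_i',\,a_{i+1},\,m_i'&i-1,\ W/2\text{ or }W,\ W+i\\
\text{late}&\text{early}&m_i,\,a_i',\,a_{i+1},\,m_i'&i-q,\ i-1,\ W+i+1-q,\ W+i\\
\text{late}&\text{single}&m_i,\,a_i',\,a_{i+1}&i-q,\ 0\text{ or }W/2,\ W+i+1-q\\
\text{late}&\text{late}&m'_{i-1},\,m_i,\,a_i',\,a_{i+1}&
i-q-1,\ i-q,\ W+i-q,\ W+i+1-q
\end{array}
\]
If $e'<e$, the place of the missing values $e'\le i<e$ is taken by a column
containing only $a'_{e'}$, then one column for each $i$ with $e'<i<e$, and then a
column containing only $a_e$. The column for $i$ contains $a_i,m'_{i-1},m_i,a_i'$
in the relative positions
\[
i-1,\quad\Delta+i-q-1,\quad W+i,\quad\Delta+W+i-q\,,
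\]
where $q<k\le\Delta\le W/2$ by~(ii). Thus the successive columns contain successive
segments of~\eqref{eq:run}, each of them in the correct order.
\end{proof}

\subsection{A Ramsey statement}
A {\it predicate} is a $\{0,1\}$-valued function on the tuples of some fixed
length. We call it {\it monotone} if, for some variable other than the last one,
moving that site to a later column never decreases the value, or never increases
it. Here the other sites stay fixed and only moves producing a tuple are allowed.
The Erd\H os--Rado argument~\cite{ER} makes a predicate on $h$-tuples constant at
the cost of $h-1$ logarithms. Monotonicity saves one of them.

\begin{prop}\label{prop:ramsey}
Fix $h\ge2$ and $C>0$, and put $A=\lceil C\log_{(h)}(N)\rceil$. Consider at most
$A$ monotone predicates on the $h$-tuples of $[N]^2$ and at most $A$ colourings of
its $(h+1)$-tuples, each with at most $A$ colours. Then one can select $m$ columns
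and two sites in each of them such that
\[
\log\log(m)\ge(1-o(1))\log_{(h)}(N)
\]
and such that, on the tuples of selected sites, every predicate is constant and
every colouring depends only on the last three sites.
\end{prop}

\begin{proof}
Suppose that a predicate $P$ is monotone in its first variable. Replacing it by
$1-P$ if necessary, we assume that it is nonincreasing there. For an $(h-1)$-tuple
$(v,T)$ with first site $v$, let $\lambda_P(v,T)$ be the largest value of
$\delta(u,v)$ with $P(u,v,T)=0$, or $0$ if there is no such $u$. By monotonicity
and~\eqref{eq:delta},
\begin{equation}\label{eq:threshold}
P(u,v,T)=\begin{cases}0&\text{if }\delta(u,v)<\lambda_P(v,T)\,,\\
1&\text{if }\delta(u,v)>\lambda_P(v,T)\,.\end{cases}
\end{equation}
Both $\delta$ and $\lambda_P$ take at most $2\log N$ values. We now argue by
induction on $h$.

If $h=2$, there is nothing to do for the colourings, and each $\lambda_P$ is a
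function of one site. All these functions are constant on some set of at least
$\theta N^2$ sites, where $\theta=(2\log N)^{-A}$. At least $\theta N/2$ columns
contain two of these sites. Put $L=\lfloor\log(N)/(A+1)\rfloor$ and choose an
interval of $L$ positions in $[1,\log N]$ avoiding the constant values of the
$\lambda_P$. The binary digits outside these positions divide the columns into at
most $2N/2^L$ classes. So some class contains $m\ge\theta2^L/4$ of our columns.
Between any two of them $\delta$ lies in the chosen interval, and
by~\eqref{eq:threshold} all predicates are constant. Finally,
$\log m=\Omega(\log N/\log\log N)$, as required.

Let $h\ge3$, and let $\mathcal F$ consist of the colourings, the predicates, the
functions $\lambda_P$, and $\delta$. These are $O(\log\log N)$ functions, each
with between $2$ and $h+1$ variables and at most $2\log N$ values. Put
$M=\lfloor(\log N)^{1/(2h+2)}\rfloor$. We select $M$ columns and $M$ sites in
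each of them so that, on the selected sites, no member of $\mathcal F$ depends on
its first variable.

To do so, start with the whole grid as a reservoir. In each of $M$ rounds, take
the last column with at least $M$ sites in the reservoir, select $M$ of them, and
remove this column and all later ones from the reservoir. Classify the remaining
sites $u$ by the values $f(u,T)$, where $f\in\mathcal F$ and $T$ is a tuple of
selected sites, and keep a largest class. A round removes at most $(M+1)N$ sites
and then divides the size of the reservoir by at most
$Q=(2\log N)^{|\mathcal F|M^{2h}}$. Since $Q^M=N^{o(1)}$, the reservoir always has
$N^{2-o(1)}$ sites, and all rounds can be carried out.

Omit the first selected column and view the others as a grid $[M-1]^2$. Dropping
the first variable gives colourings of its $h$-tuples and predicates $P'$ on its
$(h-1)$-tuples. We claim that each $P'$ is monotone. This is clear if $P$ is
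monotone in one of the variables $2,\dots,h-1$, so assume
that~\eqref{eq:threshold} applies. On the selected sites we may write
$\delta(u,v)=d(v)$ and $\lambda_P(v,T)=\lambda(T)$. By~\eqref{eq:delta}, $d(v)$
increases strictly when $v$ moves to a later column. If $P'(v,T)=1$, then
$d(v)\ge\lambda(T)$. Hence every $v'$ in a later column has $d(v')>\lambda(T)$
and $P'(v',T)=1$. So $P'$ is monotone in its first variable, which is not the last
one.

As $\log_{(h-1)}(M-1)=\log_{(h)}(N)-O(1)$, the induction hypothesis, with $2C$ in
place of $C$, completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:chain}]
Consider a proper colouring of $G(n,\tau)$. We may assume that it has at most
$p(\tau)\log_{(h)}(n)$ colours. For each shortest cutting $s$ let $c_s(z)$ be the
colour of $X_s(z)$. For each colour $\gamma$ and each pair $(s,s')$ having a
critical interval, define a predicate by
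\[
P_{s,s',\gamma}(z_1,\dots,z_h)=1\iff
\text{some $z'$ with $c_{s'}(z')=\gamma$ follows $(z_1,\dots,z_h)$}\,.
\]
If $(\beta,\alpha]$ is critical, this predicate is nondecreasing in $z_\alpha$,
and $\alpha<h$. So Proposition~\ref{prop:ramsey} applies. Let $Z$ consist of the
upper sites of every second selected column, and let $\Gamma_s$ be the set of
values of $c_s$ on tuples from $Z$.

We claim that the sets $\Gamma_s$ are pairwise disjoint. Given $s\ne s'$ we may
assume, after exchanging them if necessary, that $(s,s')$ has a critical interval.
Let $\gamma=c_{s'}(z')$ for a tuple $z'$ from $Z$. Then $z'$ follows some tuple of
selected sites. Indeed, define $z_i$ by~(i) outside the critical intervals. In a
critical interval take for $z_i$ the selected site below $z_i'$ if
$\beta<i<\alpha$, and take $z_\alpha$ in the selected column directly after that
of $z'_{\alpha-1}$. Thus the constant value of $P_{s,s',\gamma}$ is $1$. By
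Lemma~\ref{lem:embed}, every $X_s(z)$ with $z$ from $Z$ therefore has a neighbour
of colour $\gamma$, whence $\gamma\notin\Gamma_s$.

The case $s=s'$ of Lemma~\ref{lem:embed} gives
$c_s(z_0,\dots,z_h)\ne c_s(z_1,\dots,z_{h+1})$ for all tuples
$(z_0,\dots,z_{h+1})$. On $Z$ only the last three sites matter. So $c_s$ induces a
proper colouring of the shift graph on the triples from $Z$ that avoid its first
$h-2$ sites. Applying~\eqref{eq:arc} twice to a transitive tournament we obtain
\[
|\Gamma_s|\ge\log\log(|Z|-h+2)\ge(1-o(1))\log_{(h)}(n)\,.
\]
It remains to sum over the $q_1\cdots q_t$ shortest cuttings.
\end{proof}

\section{The upper bound -- one palette for each cutting}\label{sec:upper}

Let $\tau$ again be any irreducible type of width $k$ with $b\ge3$ blocks. We first
remove a set of vertices of bounded chromatic number. Each remaining vertex is
then assigned a cutting, and the vertices with a given cutting are coloured
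essentially like a shift graph.

\subsection{Charts}
Put $n_0=n$ and $n_j=\lceil\log(n_{j-1}+1)\rceil$, so that
$n_j=\log_{(j)}(n)+O(1)$ and $\delta$ maps $[0,n_{j-1}]^2$ into $[0,n_j]$.

\begin{dfn}
A {\it chart} with {\it signature} $w=w_1\cdots w_k\in\{\Lf,\Rt\}^k$ is a sequence
of maps $\phi_1,\dots,\phi_k$ of the following form. For some $o_j\in[0,n_{j-1}]$,
\begin{align*}
\phi_j(v)&=\delta(o_j,v)&&\text{on a subinterval of }[o_j,n_{j-1}]
&&\text{if }w_j=\Lf\,,\\
\phi_j(v)&=n_j-\delta(v,o_j)&&\text{on a subinterval of }[0,o_j]
&&\text{if }w_j=\Rt\,.
\end{align*}
We write $\Phi_j=\phi_j\circ\dots\circ\phi_1$, with $\Phi_0$ the identity, and
denote the chart by $\Phi$. If $\Phi_k$ is defined on $[x_1,x_k]$, the {\it jump
sets} of the vertex $X$ are
\[
J_j(X)=\{0,k\}\cup\{i\in[k-1]:\Phi_j(x_i)<\Phi_j(x_{i+1})\}\,,\qquad j\in[k]\,.
\]
A vertex is {\it regular} if for some chart all its jump sets are defined and
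closed.
\end{dfn}

All these maps are nondecreasing. By~\eqref{eq:delta},
\begin{equation}\label{eq:key}
\phi_j(u)<\phi_j(v)\quad\text{implies}\quad
\begin{cases}\phi_j(v)=\delta(u,v)&\text{if }w_j=\Lf\,,\\
\phi_j(u)=n_j-\delta(u,v)&\text{if }w_j=\Rt\,.\end{cases}
\end{equation}

For a sequence $z$ in $[0,n]$ and a word $w$ over $\{\Lf,\Rt\}$ we define a
sequence $z^w$ recursively. The empty word gives $z$. If $|w|=j-1$ and
$z^w=(u_0,\dots,u_r)$, then
\[
z^{w\Lf}=\bigl(\delta(u_{i-1},u_i)\bigr)_{i\in[r]}\qquad\text{and}\qquad
z^{w\Rt}=\bigl(n_j-\delta(u_{i-1},u_i)\bigr)_{i\in[r]}\,.
\]
We call $z$ {\it $w$-increasing} if $z^{w'}$ is strictly increasing for every
prefix $w'$ of $w$, including the empty word and $w$. The two parts of the next
fact follow from~\eqref{eq:delta} and, by induction on $j$, from~\eqref{eq:key}.

\begin{fact}\label{fact:word}
\begin{enumerate}
\item[(a)] Let $z$ be $w$-increasing. If $z^w$ has at least three terms, then $z$
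is $w'$-increasing for at most one $w'\in\{w\Lf,w\Rt\}$. If $z^w$ has exactly three
terms, there is such a $w'$.
\item[(b)] Let $\Phi_j$ be strictly increasing on $z=(z_0,\dots,z_h)$, where
$z_0<\dots<z_h$ and $j\le h$. Let $w$ consist of the first $j$ letters of the
signature, $\ell$ of which are $\Lf$. Then $z$ is $w$-increasing and
$z^w=(\Phi_j(z_\ell),\dots,\Phi_j(z_{\ell+h-j}))$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:regular}
The vertices that are not regular induce a subgraph of $G(n,\tau)$ whose chromatic
number is bounded in terms of $k$.
\end{lemma}

\begin{proof}
Suppose that $z=(z_0,\dots,z_m)$ is $w$-increasing, where $|w|=k$ and $m\ge4k$. We
attach to $z$ a {\it canonical chart} with signature $w$. If
$z^{w_1\cdots w_{j-1}}=(u_0,\dots,u_r)$, let $\phi_j(v)=\delta(u_0,v)$ on
$[u_1,u_r]$ when $w_j=\Lf$, and $\phi_j(v)=n_j-\delta(v,u_r)$ on $[u_0,u_{r-1}]$
when $w_j=\Rt$. By~\eqref{eq:delta}, $\phi_j$ maps the $u_i$ in its domain to the
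terms of $z^{w_1\cdots w_j}$. So every $\Phi_j$ is defined on $[z_k,z_{m-k}]$ and
strictly increasing on $z_k,\dots,z_{m-k}$.

Deleting the first or the last term of $z$ merely restricts the maps $\phi_j$ to
smaller domains. Indeed, if $w_j=\Lf$, then $\delta(u_0,u_1)<\delta(u_1,u_2)$ gives
$\delta(u_0,v)=\delta(u_1,v)$ for $v\ge u_2$, and the other case is symmetric.

For a walk $X^{(0)}\to X^{(1)}\to\cdots$ put $z_i=\min X^{(i)}$.
By~\eqref{eq:irr} these numbers increase strictly and
$X^{(i)}\subseteq[z_i,z_{i+k-1}]$. Call a walk with $4k+1$ vertices a
{\it window}. Its {\it label} records
\begin{itemize}
\item the words $w$ with $|w|\le k$ for which $(z_0,\dots,z_{|w|+1})$ is
$w$-increasing, and
\item the jump sets of $X^{(2k)}$ in the canonical chart of $(z_0,\dots,z_{4k})$,
if this chart exists.
\end{itemize}
The number of labels is bounded in terms of $k$. A walk is {\it homogeneous} if
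all windows formed by consecutive vertices of it have the same label.

We claim that in a homogeneous walk with $10k$ vertices, $X=X^{(2k)}$ is regular.
Let $z=(z_0,\dots,z_{4k+1})$. If $z$ is $w$-increasing and $|w|<k$, then
$(z_0,\dots,z_{|w|+2})$ is $w'$-increasing for some $w'\in\{w\Lf,w\Rt\}$. By
homogeneity the same holds for any $|w|+3$ consecutive terms of $z$, and hence for
$z$. By induction, $z$ has a canonical chart $\Phi$. It extends the canonical
charts of the first two windows. So for every $j\in[k]$ the vertices $X$ and
$Y=X^{(2k+1)}$ have the same jump set $J$ under $\Phi_j$. Moreover
$\Phi_j(x_1)<\Phi_j(y_1)$.

Whenever $\Phi_j$ distinguishes two consecutive elements of $X\cup Y$, the initial
segment of $\tau$ ending at the smaller one yields a relation $u\lhd v$ with
$u,v\in J$. Every $v\in J\cap[k-1]$ arises in this way from two elements of
$[x_v,x_{v+1}]$. Similarly every $u\in J\cap[k-1]$ arises from $[y_u,y_{u+1}]$,
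and $u=0$ arises from $[x_1,y_1]$. Following successors from $0$ we see that $k$
has a predecessor in $J$ as well. Thus $J$ is closed and the claim holds.

In the digraph $D$ induced by the vertices that are not regular, homogeneous walks
therefore have fewer than $10k$ vertices. Colour each window of $D$ by its label
and the length of a longest homogeneous walk in $D$ beginning with it. This is a
proper colouring of $D_{4k+1}$ with boundedly many colours,
and~\eqref{eq:arc} bounds $\chi(D)$.
\end{proof}

From now on we fix, for every regular vertex, a chart witnessing its regularity.
Jump sets refer to this chart. Adjacent vertices may have different charts, but
the next lemma relates them.

\begin{lemma}\label{lem:agree}
Let $X\to Y$ be regular vertices with charts $\Phi$ and $\Psi$. Let $s$ be a tight
cutting of order $h\ge2$ contained in $J_{h-1}(X)\cap J_{h-1}(Y)$, and let
$z_i\in O_i$ for $i\in[h]$. Then the two signatures agree in their first $h-2$
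letters. If they agree in their first $j\le h-1$ letters, $\ell$ of which are
$\Lf$, then
\[
\Phi_j(z_i)=\Psi_j(z_i)\qquad\text{for }\ell+1\le i\le\ell+h-j\,.
\]
\end{lemma}

\begin{proof}
Both $\Phi_{h-1}$ and $\Psi_{h-1}$ are strictly increasing on
$z=(z_1,\dots,z_h)$, so Fact~\ref{fact:word}(b) applies to both charts. This gives
the second assertion. The first follows by induction from
Fact~\ref{fact:word}(a), as $z^w$ has at least three terms for $|w|\le h-3$.
\end{proof}

\subsection{Colouring the regular vertices}
Together with Lemma~\ref{lem:fib}, the following proves the first assertion of
Theorem~\ref{thm:upper}.

\begin{prop}\label{prop:upper}
We have $\chi(G(n,\tau))\le4p(\tau)\log_{(b-2)}(n)+O(\log_{(b-1)}(n))$.
\end{prop}

\begin{proof}
Let $X$ be regular, with chart $\Phi$ and signature $w$. The sets $J_j(X)$ shrink
as $j$ grows, so the numbers $h(J_j(X))\in[b-2,k-1]$ are nondecreasing. Hence the
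least $j\ge1$ with $h(J_j(X))\le j$ satisfies $h(J_j(X))=j$. Call this index $h$,
and let $\ell$ be the number of letters $\Lf$ among $w_1,\dots,w_h$.
\begin{itemize}
\item If $w_h=\Lf$, let $s$ be the forward cutting of $J_h(X)$ and
$\gamma(X)=\Phi_h(\min I_\ell(X))$.
\item If $w_h=\Rt$, let $s$ be the backward cutting of $J_h(X)$ and
$\gamma(X)=\Phi_h(\max I_\ell(X))$.
\end{itemize}
Give $X$ the colour $(s,w_{h-1},w_h,\gamma(X))$, omitting $w_{h-1}$ if $h=1$.
A cutting of order $h$ accounts for at most $4(n_h+1)$ colours. There are
$p(\tau)$ cuttings of order $b-2$ and boundedly many of larger order. In view of
Lemma~\ref{lem:regular} it suffices to show that this colouring is proper.

Assume that $X\to Y$ have the same colour, and let $\Psi$ be the chart of $Y$. By
Lemma~\ref{lem:agree} the first $h$ letters of the signatures agree, so $X$ and
$Y$ have the same $\ell$.

Suppose first that $w_h=\Lf$, so that $\ell\in[h]$, and put
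$z=\min O_\ell=\max(x_{s_\ell+1},y_{s_{\ell-1}+1})$. Let $v$ be the largest
successor of $s_{\ell-1}$. As $s$ is the forward cutting, $(s_\ell,v]$ is disjoint
from $J_h(X)$. So $\Phi_h$ is constant on $[x_{s_\ell+1},x_{v+1}]$. This interval
contains $z$ by Fact~\ref{fact:succ}(b), whence $\gamma(X)=\Phi_h(z)$. By
Lemma~\ref{lem:agree}, or trivially if $h=1$, the numbers $\Phi_{h-1}(z)$ and
$\Psi_{h-1}(z)$ have a common value $d$. Since $s$ is contained in both jump sets,
\[
\Phi_h(\max I_{\ell-1}(X))<\Phi_h(z)=\gamma(X)\qquad\text{and}\qquad
\Psi_h(z)<\Psi_h(\min I_\ell(Y))=\gamma(Y)\,.
\]
Now~\eqref{eq:key} yields $\gamma(X)=\delta(d^-,d)$ and $\gamma(Y)=\delta(d,d^+)$
for some $d^-<d<d^+$. These numbers differ by~\eqref{eq:delta}, a contradiction.

Suppose next that $w_h=\Rt$, so that $\ell<h$, and put
$z=\max O_{\ell+1}=\min(x_{s_{\ell+2}},y_{s_{\ell+1}})$. Let $u$ be the least
predecessor of $s_{\ell+2}$. Then $[u,s_{\ell+1})$ is disjoint from $J_h(Y)$, so
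$\Psi_h$ is constant on $[y_u,y_{s_{\ell+1}}]$. This interval contains $z$ by
Fact~\ref{fact:succ}(c). Thus
\[
\gamma(X)=\Phi_h(\max I_\ell(X))<\Phi_h(z)\qquad\text{and}\qquad
\gamma(Y)=\Psi_h(z)<\Psi_h(\min I_{\ell+1}(Y))\,.
\]
Again $\Phi_{h-1}(z)$ and $\Psi_{h-1}(z)$ have a common value $d$. This
time~\eqref{eq:key} gives $\gamma(X)=n_h-\delta(d^-,d)$ and
$\gamma(Y)=n_h-\delta(d,d^+)$ with $d^-<d<d^+$, which is impossible as before.
\end{proof}

For chain types with short runs the factor $4$ can be removed. We use binary words
with equally many zeros and ones, a device familiar from the colouring of arc
graphs~\cite{HE,PR}.

\begin{proof}[Proof of the equality in Theorem~\ref{thm:chain}]
Let $q_1,\dots,q_t\le2$ and $h=b-2\ge2$. Call $i\in[h]$ {\it inner} if cells $i-1$
and $i$ of a shortest cutting lie in the same run. This does not depend on the
cutting, and no two consecutive indices are inner. Choose an even number
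$r=(1+o(1))\log_{(h)}(n)$ with $\binom r{r/2}>n_{h-1}$. Let $\iota$ be a strictly
increasing map from $[0,n_{h-1}]$ to the integers in $[0,2^r-1]$ having exactly
$r/2$ binary digits equal to one.

Let $X$ be regular, with chart $\Phi$ and signature $w$, and let $\ell$ count the
letters $\Lf$ among $w_1,\dots,w_{h-2}$. Put $\varepsilon=0$ if $\ell+2$ is inner
and $\varepsilon=1$ otherwise. Define
\[
(i,\Theta)=\begin{cases}(\ell+2,\ \iota\circ\Phi_{h-1})&\text{if }w_{h-1}=\Lf\,,\\
(\ell+1,\ \iota\circ(n_{h-1}-\Phi_{h-1}))&\text{if }w_{h-1}=\Rt\,.\end{cases}
\]
We claim that there are a shortest cutting $s\subseteq J_{h-1}(X)$ and a position
$\gamma\in[r]$ such that
\begin{equation}\label{eq:digit}
\text{digit $\gamma$ of $\Theta$ is $\varepsilon$ on $I_{i-1}(X)$ and
$1-\varepsilon$ on $I_i(X)$.}
\end{equation}
By Fact~\ref{fact:chain}, the closed set $J_{h-1}(X)$ contains all links, and it
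allows each run of size three to be divided into two cells in at least one way.
These divisions can be chosen independently.

Suppose that $i$ is not inner. Then cell $i-1$ ends a run and cell $i$ begins the
next one. Make each of them a singleton if $J_{h-1}(X)$ allows it. If it does not,
then $\Phi_{h-1}$ is constant on the corresponding pair. So $\Theta$ is constant
on $I_{i-1}(X)$ and on $I_i(X)$. The two values are distinct and have equally many
ones, so a suitable $\gamma$ exists.

Suppose that $i$ is inner, and let $a_1<m_1<a_2$ be the elements of $X$ in its
run. Then $\Theta(a_1)\ne\Theta(a_2)$. The map $\Theta$ is nondecreasing if
$\varepsilon=0$ and nonincreasing if $\varepsilon=1$. So digit
$\gamma=\delta(\Theta(a_1),\Theta(a_2))$ changes exactly once on $[a_1,a_2]$,
namely from $\varepsilon$ to $1-\varepsilon$. Dividing the run at this change
proves the claim.

Give $X$ the colour $(s,\gamma)$, and assume that $X\to Y$ have the same colour.
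Let $\Psi$ be the chart of $Y$, and pick $z_j\in O_j$ for $j\in[h]$. By
Lemma~\ref{lem:agree} both vertices have the same $\ell$ and $\varepsilon$, and
$\Phi_{h-2}$ and $\Psi_{h-2}$ map $z_{\ell+1},z_{\ell+2}$ to the same numbers
$u<v$. By~\eqref{eq:key}, each of the two vertices satisfies
$\Theta(z_i)=\iota(\delta(u,v))$ for its own pair $(i,\Theta)$. Recall that
$z_j\in I_j(X)\cap I_{j-1}(Y)$ for all $j$. So~\eqref{eq:digit} for $X$ says that
digit $\gamma$ of $\iota(\delta(u,v))$ is $1-\varepsilon$, while~\eqref{eq:digit}
for $Y$ says that it is $\varepsilon$. This contradiction and
Lemma~\ref{lem:regular} show $\chi(G(n,\tau))\le p(\tau)r+O(1)$.
\end{proof}

\subsection{Three blocks}
The bound for $b=3$ in~\cite{AKRR} spends two colours on each binary digit. We
spend five colours on each digit in base six.

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:upper}]
Let $H(n)$ be the graph on the triples $(x,y,z)\in[n]^3$ with $x\le y\le z$ and
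$x<z$, in which $(x,y,z)$ is joined to $(x',y',z')$ whenever
\begin{equation}\label{eq:triple}
y\le x'\le z\le y'\,.
\end{equation}
By~\eqref{eq:greedy}, $X\mapsto(x_1,x_{g_1},x_{g_1+1})$ is a homomorphism from
$G(n,\tau)$ to $H(n)$. The following five classes cover $H(6)$, as one sees by
treating $x\le2$, $x=3$, $x=4$, and $x=5$ in turn.
\begin{enumerate}
\item $x\le2$ and $y\ge4$; or $x\le3\le y\le4<z$; or the triple $(3,4,4)$.
\item $y\le2$ and $z\in\{3,5,6\}$; or $x=y=4$.
\item $x\le2$, $y\le3$, and $z=4$; or $x\le2$ and $y=z=3$; or the triple $(5,6,6)$.
\item $x\in\{3,4\}$ and $y\ge5$; or the triple $(1,2,2)$.
\item The triples $(1,1,2)$, $(3,3,4)$, and $(5,5,6)$.
\end{enumerate}
Each class is independent. In the first one,~\eqref{eq:triple} forces $y=x'=3$ and
thus $y'\le4<z$. In the third one it forces $y\le x'\le2$ and thus $y'\le3<z$. In
the second and fifth no $z$ lies in an interval $[x',y']$, and in the fourth no
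$x'$ lies in an interval $[y,z]$.

For a vertex of $H(6^j)$, expand $x-1$, $y-1$, $z-1$ in base six and find the
highest position where these expansions do not all agree. The three digits there,
increased by one, form a vertex of $H(6)$. Use its class and the position as a
colour. If two triples satisfying~\eqref{eq:triple} yield the same position, then
their higher digits agree, because $[x,z]$ meets $[x',z']$. So their digits in
that position satisfy~\eqref{eq:triple} and lie in different classes. Hence
$\chi(H(6^j))\le5j$.
\end{proof}

\section{Specker graphs and reducible types}\label{sec:other}

The types $\rho_k=1(12)^{k-1}2$ define generalised Specker graphs. Both
$\rho_{2q-1}$ and $\rho_{2q}$ have $q+1$ blocks, so Theorem~\ref{thm:old} does not
distinguish them. Their chromatic numbers nevertheless differ by a factor of
order $q$.

\begin{cor}
For every $q\ge3$ we have
\[
q-2-o(1)\le\frac{\chi(G(n,\rho_{2q-1}))}{\log_{(q-1)}(n)}\le4q+o(1)
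\quad\text{and}\quad
1-o(1)\le\frac{\chi(G(n,\rho_{2q}))}{\log_{(q-1)}(n)}\le4+o(1)\,.
\]
\end{cor}

\begin{proof}
For these types $u\lhd v$ means $v-u\in\{1,2\}$. Thus $p(\rho_{2q-1})=q$ and
$p(\rho_{2q})=1$, and all estimates but the first follow from
Theorems~\ref{thm:old} and~\ref{thm:upper}. For the first, take a vertex of
$G(n,\kappa(1,q-2,1))$, multiply its elements by three, and replace the least and
the largest one by their two neighbouring integers. This turns the type
$1\,3\,(12)^{2q-6}\,3\,2$ into $11\,212\,(12)^{2q-6}\,121\,22=\rho_{2q-1}$. So we
have a homomorphism to $G(3n+1,\rho_{2q-1})$, and Theorem~\ref{thm:chain} applies.
\end{proof}

Finally, if $\rho$ is a nontrivial irreducible factor of a type $\tau$, then
keeping only the coordinates belonging to $\rho$ maps $G(n,\tau)$ homomorphically
to $G(n,\rho)$, see \cite[Fact~5.1]{AKRR}. So Theorem~\ref{thm:upper} extends to
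reducible types.

\begin{cor}
Let $b^*\ge3$ be the largest number of blocks of an irreducible factor of a type
$\tau$, and let $\rho$ be any factor with $b^*$ blocks. Then
\[
\chi(G(n,\tau))\le\bigl(4\min(p(\rho),F_{b^*})+o(1)\bigr)\log_{(b^*-2)}(n)\,.
\]
\end{cor}

\end{document}
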